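# Index 1 covers and Calabi–Yau fibrations in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inseparable cyclic covers of log terminal varieties when the characteristic exceeds a bound depending only on the dimension. We prove that the geometric generic fiber of a Calabi–Yau fibration with smooth total space has canonical singularities. So does the index 1 cover of a smooth projective variety with torsion canonical class. We also extend Kawamata's theorem on index 1 covers to hyperquotient singularities of any dimension.

## 1. Introduction

Varieties are defined over an algebraically closed field $k$ of characteristic $p>0$. Unless otherwise stated, a *valuation* is a positive multiple of the order along a prime divisor on a normal birational model. For a normal $\mathbb Q$-Gorenstein variety $X$, we denote by $A_X(v)$ the log discrepancy of a valuation $v$. We call $X$ *log terminal* at a point $x$, not necessarily closed, if $A_X(v)>0$ for every $v$ which is non-negative on $\mathcal O_{X,x}$. When $K_X$ is Cartier, this is the same as being *canonical*. We abbreviate "local complete intersection" to *lci*. Resolution of singularities in characteristic $p$ is not assumed.

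Let $r$ be the order of $K_X$, either in the class group of a germ or in that of a projective variety. A generator $\theta$ of $\mathcal O_X(rK_X)$ defines the *index 1 cover* $\operatorname{Spec}\bigoplus_{i=0}^{r-1}\mathcal O_X(iK_X)$. We do not normalize it, so normality is part of any assertion that it is canonical.

The cover is inseparable when $p\mid r$. Kawamata [K] proved that it is canonical for a log terminal surface singularity if $p\ge5$ and $\theta$ is general, and that this fails for $p=2,3$. In higher dimensions, the strongly $F$-regular case is treated in [CR].

Covers of the same type appear when the generic fiber of a fibration is pulled back to the algebraic closure of its ground field. By Tate's theorem [T], a regular curve of genus $1$ stays regular under this operation if $p\ge5$. Quasi-elliptic surfaces are the exceptions for $p=2,3$ [BM]. Tate's formula was generalized to higher dimensions in [PW], and regular surfaces with nef anticanonical divisor are studied in [WZ]. Regular $K$-trivial varieties of any dimension are geometrically canonical if they are quasi-$F^\infty$-split [Ba].

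Our main result needs neither a splitting hypothesis nor a bound on a polarization.

**Theorem 1.** *For every $n$ there is a number $p(n)$ such that the following holds if $p>p(n)$. Let $f:X\to S$ be a projective morphism of normal varieties with $f_*\mathcal O_X=\mathcal O_S$ and $\dim X=n$. Assume that the generic fiber has numerically trivial canonical divisor and canonical lci singularities (for example, that $X$ is smooth).*

1. *The geometric generic fiber of $f$ is normal and has canonical singularities.*
2. *If $S$ is a point and $K_X$ is torsion, then the index 1 cover of $X$ is normal and has canonical singularities.*

The proof has a local part and a global part. The local part also gives Kawamata's theorem for hyperquotient singularities, for every choice of $\theta$.

**Theorem 2.** *For every $n$ there is a number $p'(n)$ such that the following holds if $p>p'(n)$. Let $(X,P)$ be the germ of an $n$-dimensional log terminal variety at a closed point. If an index 1 cover of $(X,P)$ is lci, then it is canonical.*

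The number $p'(n)$ must grow at least doubly exponentially (Example 8). The global part is the following estimate, which holds for arbitrary log terminal singularities.

**Theorem 3.** *For every $n$ there is a number $M=M(n)$ such that the following holds if $p>M$. Let $X\to S$ be a projective surjective morphism of normal varieties with $\dim X=n$, whose generic fiber is log terminal and has numerically trivial canonical divisor. Let $\alpha\in k(X)\setminus k(X)^p$ be a function whose divisor on the generic fiber is divisible by $p$. Then*
$$A_X(v)\ge(1-M/p)\,v(d\log\alpha)$$
*for every valuation $v$ trivial on $k(S)$.*

Here, and below, the order $\operatorname{ord}_E(\omega)$ of a rational $i$-form is measured in the sheaf $\Omega^i(\log E)$.

We prove Theorems 2, 3 and 1 in §2, §3 and §4, respectively.

## 2. Proof of Theorem 2

We shall use two elementary facts about a rational form $\Omega$ of top degree on a function field $K$.

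First, let $w$ be a valuation of a purely transcendental extension $K(y_1,\dots,y_m)$. Its restriction $v$ to $K$ is divisorial or trivial, and in the latter case we put $v(\Omega)=0$. Logarithmic differentials have non-negative order, so
$$w(\Omega\wedge d\log y_1\wedge\dots\wedge d\log y_m)\ge v(\Omega).\tag{1}$$
The inequality is strict if $v$ is trivial and all $w(y_j)=0$, because $w$ is then centered on the smooth variety $\mathbb G_{m,K}^m$.

Second, let $\operatorname{Tr}$ be the Cartier operator on top forms. It is $p^{-1}$-linear. For a separating transcendence basis $y$, it sends $y^a\,d\log y$ to $y^{a/p}\,d\log y$ if $p\mid a$, and to $0$ otherwise. Writing $q=p^e$ throughout, we have
$$v(\operatorname{Tr}^e\Omega)\ge v(\Omega)/q.\tag{2}$$
The operator *attached to* $\Omega$ is $\Phi(g)=\operatorname{Tr}(g\Omega)/\Omega$.

Now let $X$ be normal and $\mathbb Q$-Gorenstein with function field $K$. Let $\alpha\in K\setminus K^p$ satisfy $\operatorname{div}\alpha=pD$. Put
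$$L=K(z),\quad z^p=\alpha,\qquad Y=\operatorname{Spec}\bigoplus_{i=0}^{p-1}\mathcal O_X(iD)z^i,\qquad \partial=z\,\partial/\partial z .$$
To a top form $\Omega_X=d\log\alpha\wedge\beta$ of $K$ we associate the top form $\Omega_Y=d\log z\wedge\beta$ of $L$. Over the smooth locus of $X$, the variety $Y$ is locally a hypersurface. The residue formula shows that this rule identifies the pull-back of $\omega_X$ with $\omega_Y$.

For a valuation $w$ of $L$ with restriction $v$, we accordingly put $A_Y(w)=w(\Omega_Y)-v(\operatorname{div}\Omega_X)$. If all these numbers are positive, then $Y$ is normal and log terminal. Indeed, $Y$ is $S_2$, and a generator of $\omega_Y$ has a pole along the conductor.

The next lemma is a form of the canonical divisor formula of [RS] (cf. [K, Lemma 3] and [BP]).

**Lemma 4.** *Put $\delta(w)=v(d\log\alpha)/p\ge0$. Then*
$$A_Y(w)=A_X(v)-(p-1)\delta(w),\qquad \delta(w)=\max_{g\in L^*}\big(w(g)-w(\partial g)\big).$$

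*Proof.* We may assume that $v$ has value group $\mathbb Z$. Since $v(\alpha-c^p)\le v(d\alpha)$, we can choose $c\in K$ for which $\alpha_1=\alpha-c^p$ has maximal order. Put $z_1=z-c$.

If $p\nmid v(\alpha_1)$, then $L/K$ is totally ramified. In this case let $x_2,\dots,x_n$ lift a $p$-basis of the residue field.

If $p\mid v(\alpha_1)$, let $x_2$ be a uniformizer. The residue of $\alpha_1x_2^{-v(\alpha_1)}$ is not a $p$-th power, and its $p$-th root generates the residue extension. Complete it to a $p$-basis by the residues of $x_3,\dots,x_n$.

In both cases $d\log\alpha_1,d\log x_2,\dots,d\log x_n$ is a basis of the logarithmic forms at $v$, and $d\log z_1,d\log x_2,\dots,d\log x_n$ is such a basis at $w$. The assertions follow from
$$d\log\alpha=\frac{\alpha_1}{\alpha}\,d\log\alpha_1,\qquad d\log z=\frac{z_1}{z}\,d\log z_1,\qquad \partial=\frac z{z_1}\cdot z_1\frac{\partial}{\partial z_1}.\qquad\square$$

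On a regular local ring, a formal product $\prod\mathfrak a_i^{t_i}$ of ideals is called *lc* if $A(v)\ge\sum t_iv(\mathfrak a_i)$ for all $v$ non-negative on the ring. We quote two results.

**(A)** (Inversion of adjunction, [IR, §3].) Let $X$ be an lci subvariety of codimension $c$ with ideal $I$ in a smooth variety $W$. Let $x\in X$ be a non-generic point, let $f$ be a function on $W$ which is non-zero on $X$, and let $t\ge0$. Then $(X,f^t)$ and $(W,I^cf^t)$ have the same minimal log discrepancy at $x$. Here $X$ need not be normal. Its log discrepancies are the orders of a generator of $\omega_X$, which for an lci variety are the Mather–Jacobian log discrepancies.

**(B)** ([dFM, §2], [dFEM].) Let $\mathfrak a\subset\kappa[[x_1,\dots,x_N]]$ be an ideal, where $\kappa$ has characteristic $0$. Then $\operatorname{lct}(\mathfrak a)=\lim_l\operatorname{lct}(\mathfrak a+\mathfrak m^l)$, and $\mathfrak a$ has a log resolution if it is non-zero. Divisors centered at the closed point come from divisors over $\mathbb A^N_\kappa$ with the same log discrepancy.

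The following lemma is a characteristic $p$ version of the $\mathfrak m$-adic semicontinuity theorem of [Ko] and [dFEM]. In place of vanishing theorems we describe log discrepancies by the Cartier operator, as in [C]. We add two valuations as in [XZ], and use the maximality argument of [Be, §1.2].

**Lemma 5.** *Let $(R,\mathfrak m)$ be a local ring of a smooth variety, $\mathfrak a$ an ideal, $\mathfrak b=\mathfrak a+\mathfrak m^l$, and $t\ge0$. Assume that $\mathfrak b\mathfrak m$ has a log resolution and that $\mathfrak b\mathfrak m^t$ is lc. Assume also that there is a valuation $v_0$ centered at $\mathfrak m$ with*
$$A(v_0)=v_0(\mathfrak b)+t\,v_0(\mathfrak m),\qquad v_0(\mathfrak b)<l\,v_0(\mathfrak m).$$
*Then $\mathfrak a\mathfrak m^t$ is lc.*

*Proof.* Suppose that $A(v_1)<v_1(\mathfrak a)+t\,v_1(\mathfrak m)$. We have $v_0(\mathfrak a)=v_0(\mathfrak b)$. After multiplying $v_1$ by a small positive number, we may assume that $v_0(\mathfrak a)+v_1(\mathfrak a)\le l\,v_0(\mathfrak m)$. Put $a=A(v_0)+A(v_1)$, and let $\Phi$ be attached to a generator $\Omega$ of $\omega_R$.

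Consider the functions $\varphi:R\to[0,\infty]$ with $\varphi(0)=\infty$ and $\varphi(1)=0$ such that
$$\varphi(g+h)\ge\min(\varphi(g),\varphi(h)),\quad\varphi(gh)\ge\varphi(g)+\varphi(h),\quad\varphi(\Phi^eg)\ge\varphi(g)/q-a.\tag{3}$$
Let $\varphi_0(g)$ be the supremum of those $s$ for which $g$ is a sum of elements $h$ with $v_0(h)+v_1(h)\ge s$. By (2), $\varphi_0$ is such a function. By Zorn's lemma there is a maximal one $\varphi\ge\varphi_0$. We claim that $\varphi$ is a real valuation, not necessarily divisorial.

If $g\ne0$, then $\Phi^e(hg)=1$ for some $e$ and $h$, because $R$ is regular. Hence $\varphi(g)<\infty$.

Choose $h_0$ with $\Phi(h_0)=1$. Since $\Phi^e(g)=\Phi^{e+1}(g^ph_0)$, the function $\varphi(g^p)/p\ge\varphi(g)$ also satisfies (3). By maximality $\varphi(g^p)=p\varphi(g)$, and therefore $\varphi(g^m)=m\varphi(g)$ for all $m$.

For $h\neq0$, the increasing limit $\lim_m(\varphi(gh^m)-m\varphi(h))$ vanishes at $g=1$. It satisfies (3), because $\Phi^e(g)h^m=\Phi^e(gh^{qm})$. So it equals $\varphi(g)$. This gives $\varphi(gh)=\varphi(g)+\varphi(h)$ and proves the claim.

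By construction, $\varphi(\mathfrak b)+t\varphi(\mathfrak m)>a$. On the log resolution, choose étale coordinates $y_j$ at the center of $\varphi$ which consist of units and of the equations of the components $D_j$ of the normal crossing divisor through the center. Write $d\log y=g\Omega$. Then $\Phi(g)=g$. The last inequality of (3) extends to the fraction field, and letting $q\to\infty$ we obtain
$$a\ge-\varphi(g)=\sum_jA(D_j)\varphi(y_j)\ge\varphi(\mathfrak b)+t\varphi(\mathfrak m).$$
This is a contradiction. $\square$

We obtain uniform bounds by the following device. Given a sequence of counterexamples whose characteristics tend to infinity, we fix a non-principal ultrafilter, to which the words "almost all" refer. The ultraproduct of the corresponding fields has characteristic $0$, and each finitely generated subring of it maps to almost all factors. Hence a finite collection of varieties, morphisms and divisors over the ultraproduct *specializes* to almost all factors. Smoothness, normal crossings, multiplicities, ampleness, intersection numbers and spaces of sections are preserved.

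**Lemma 6.** *For given $N$ and $s$ there is an integer $m>1$ such that the following holds if $p>m$. Let $\kappa\subset\kappa'$ be a finite extension of finitely generated fields over $k$. Let $(R,\mathfrak m)$ be the local ring of a rational point on a smooth $\kappa$-variety with $1\le\dim R\le N$, and put $R'=R\otimes_\kappa\kappa'$. Let $\mathfrak a\subset R$ be an ideal with $s$ generators, and let $\mathfrak a'\subset R'$ be an ideal congruent to $\mathfrak aR'$ modulo $\mathfrak m^mR'$.*

*If $\mathfrak a^{1-1/m}$ is lc, then $\mathfrak a'$ is lc. If moreover $A(v)>v(\mathfrak a)$ for all $v$ centered at the closed point, then the same holds for $\mathfrak a'$.*

*Proof.* Suppose that there is a counterexample $\mathfrak a_m,\mathfrak a'_m$ for each $m$. We may assume that $\dim R$ is constant. Expand the generators of $\mathfrak a_m$ in local parameters. Their coefficients define an ideal $\mathfrak a^*\subset\kappa^*[[x]]$, where $\kappa^*$ is the ultraproduct of the fields $\kappa_m$.

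For fixed $l$, a log resolution of $\mathfrak a^*+\mathfrak m^l$ specializes to one of $\mathfrak a_m+\mathfrak m^l$. Hence $\mathfrak a^*+\mathfrak m^l$ is lc, and so is $\mathfrak a^*$ by (B).

Let $t\ge0$ be maximal such that $\mathfrak a^*\mathfrak m^t$ is lc. There is a divisor $E$ centered at the closed point with $A(E)=\operatorname{ord}_E\mathfrak a^*+t\operatorname{ord}_E\mathfrak m$. Fix $l$ with $l\operatorname{ord}_E\mathfrak m>\operatorname{ord}_E\mathfrak a^*$, and take a log resolution of $(\mathfrak a^*+\mathfrak m^l)\mathfrak m$ on which $E$ appears. Specialize it to $\kappa_m$ and extend scalars to $\kappa'_m$. By Lemma 5, $\mathfrak a'_m\mathfrak m^t$ is lc for almost all $m$.

Under the additional hypothesis, the specialization of $E$ over $\kappa_m$ shows that $t>0$. In either case we have a contradiction. $\square$

**Lemma 7.** *For given $n$ and $M$, the following holds if $p$ is large enough. Let $X$ be a variety of dimension at most $n$ which is lci and canonical at a non-generic point $x$. Let $u\in\mathcal O_{X,x}$ be a unit which is not a $p$-th power, and let $Y=\{z^p=u\}$. Assume one of the following:*

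*(a) the residue of $u$ is not a $p$-th power in $k(x)$;*

*(b) $A_X(v)\ge(1-M/p)\,v(du)$ for all $v$ non-negative on $\mathcal O_{X,x}$.*

*Then $A_Y(w)\ge0$ for all $w$ non-negative on $\mathcal O_{X,x}$, and $A_Y(w)>0$ if $w$ is centered at $x$.*

*Proof.* Write $\mathcal O_{X,x}=R/I$, where $(R,\mathfrak m)$ is a local ring of a smooth variety and $I\subset\mathfrak m^2$ is generated by a regular sequence of length $c$. Lift $u$ to $R$. By (A), $I^c$ is lc, and $A(v)>v(I^c)$ for $v$ centered at $\mathfrak m$. The blow-up of $\mathfrak m$ gives $\dim R>2c$. Hence $c<n$ and $\dim R<2n$.

Lift a separating transcendence basis of $k(x)$ to $R$, choosing it to contain $u$ in case (a). Then $R$ is smooth over the field generated by these elements. After an étale extension, $R$ becomes the local ring of a rational point on a smooth variety over $\kappa=k(x)$.

*Case 1.* Assume (a). Then $u\in\kappa$, and $Y$ is defined by $I$ in $R\otimes_\kappa\kappa(u^{1/p})$. The assertion follows from Lemma 6 for $\mathfrak a=I^c$, together with (A).

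*Case 2.* Assume that (b) holds and (a) fails. Write $u=g^p+f$ with $f\in\mathfrak m$. Then $Y$ is defined by $J=(I,y^p-f)$ in $R[y]_{(\mathfrak m,y)}$.

Since $v(du)=v(df)\ge v(f)$, the pair $(X,f^{1-M/p})$ is lc at $x$. By (A) and (1), the ideal $\mathfrak a=I^cfy$ is lc with exponent $1-M/p$. Lemma 6 shows that $\mathfrak a'=I^c(y^p-f)y$ is lc. Thus $A(w)\ge(c+1)w(J)+w(y)$ for all $w$ non-negative on $R[y]_{(\mathfrak m,y)}$, and we conclude by (A). $\square$

*Proof of Theorem 2.* Let $r$ be the index and $T$ the cover defined by $\theta$. Put
$$W=\operatorname{Spec}\bigoplus_{i\in\mathbb Z}\mathcal O_X(iK_X).$$
This is a normal variety, and a $\mathbb G_m$-bundle over $X$ outside a subset of codimension at least $2$. It is log terminal by (1).

The section $\theta$ is a unit on $W$. For $s\mid r$, put $W_s=W[\theta^{1/s}]$. Then $W_r\cong T\times\mathbb G_m$. As $r$ is the exact index, the reduced fiber of $W_s$ over $P$ is $\operatorname{Spec}k[\theta^{\pm1/s}]$. Let $x_s$ be its generic point. Since $W_r\to W_s$ is finite and flat, $W_s$ is lci at $x_s$ [Av].

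If $s$ is the prime-to-$p$ part of $r$, then $W_s$ is étale over $W$, so it is canonical at $x_s$. Suppose that $W_s$ is canonical at $x_s$ and that $ps\mid r$. The unit $\theta^{1/s}$ satisfies (a) of Lemma 7 at $x_s$. Hence $A_{W_{ps}}(w)\ge0$ for all $w$ non-negative on the local ring of $x_s$.

By Lemma 4, this says that (b) holds with $M=1$ at every generization of $x_s$. Applying Lemma 7 at these points, we see that $W_{ps}$ is canonical at $x_{ps}$. By induction $T\times\mathbb G_m$ is canonical at $x_r$, and so $T$ is canonical. $\square$

**Example 8.** Let $s_1=2$ and $s_{i+1}=s_i^2-s_i+1$, so that $\sum_{i<n}1/s_i=1-1/(s_n-1)$. For $n\ge3$, choose a prime $p$ with $s_n-1<p<2(s_n-1)$. Let
$$T=\{x_1^{s_1}+\dots+x_{n-1}^{s_{n-1}}+y^p+z^p=0\}\subset\mathbb A^{n+1}.$$
Let $\mu_p$ act on $(y,z)$ with weights $(1,2)$, and put $X=T/\mu_p$. The variety $T$ is normal, the action is free in codimension $1$, and the generator of $\omega_T$ has weight $3$. Hence $T$ is an index 1 cover of $X$.

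The hypersurface $X$ in the toric variety $\mathbb A^{n+1}/\mu_p$ is Newton non-degenerate. Indeed, the differences of its exponents are linearly independent modulo $p$ in the lattice of invariant monomials. Since $\sum1/s_i+2/p>1$, it is log terminal.

On the other hand, $y^p+z^p=(y+z)^p$ and $\sum1/s_i+1/p<1$. So $T$ is not even log canonical. Therefore $p'(n)\ge s_n>2^{2^{n-2}}$.

## 3. Proof of Theorem 3

If the estimate fails, then $Y$ has a valuation whose log discrepancy is very negative compared with its number $\delta$. The following proposition will turn it into a valuation with $\delta=0$, to which the log terminality of $X$ applies.

**Proposition 9.** *For every $N$ there is a number $c>0$ such that the following holds if $p>c$. Let $\mathcal K$ be a function field of dimension $N\ge1$ over $k$. Let $\Omega\neq0$ be a top form with attached operator $\Phi$, and let $\partial$ be a derivation of $\mathcal K$ over $k$. Let $G_s\subset\mathcal K$ $(s\in\mathbb R)$ be an increasing family of finite dimensional $k$-subspaces such that:*

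*(a) $G_s=0$ for $s<0$, $1\in G_0$, and $G_sG_t\subset G_{s+t}$; the union of the $G_s$ generates $\mathcal K$ and lies in a finitely generated subalgebra;*

*(b) $\partial G_s\subset G_{s+1}$, and the Lie derivative $L_\partial\Omega$ vanishes;*

*(c) $\Phi^e(G_{qs})\subset G_{s-c}$ for all $s$ and all $e\ge1$.*

*Then there is an integer-valued valuation $\eta$ of $\mathcal K$, trivial on the field $k(G_1)$, such that*
$$\eta(\Omega)\le0,\qquad\eta(\partial g)\ge\eta(g)\ \ (g\in\mathcal K),\qquad|\eta(g)|\le s/2\ \ (0\ne g\in G_s).$$

We shall construct a fibration with fibers of bounded degree, and find $\eta$ as a pole of $\Omega$ on its generic fiber. Differentiation with respect to a moving point comes from [EKL]. In characteristic $0$, related fibrations and successive minima appear in [HK] and [AI]. Our use of the Cartier operator follows [MS] and [Sc], and the iteration in Step 6 is modeled on [Si].

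*Proof.* Suppose that there is a sequence of counterexamples with $c\to\infty$. A *constant* is a number independent of the member of the sequence, and assertions are meant for almost all members.

*Step 1: sections with prescribed lowest terms.* Let $U$ be a smooth affine model of $\mathcal K$, with étale coordinates $z_1,\dots,z_N$, on which all the $G_s$ are regular. Let $k'\supset\mathcal K$ be an algebraically closed field of infinite transcendence degree. Let $x\in U(k')$ be the generic point, and put $G'_s=k'\otimes_kG_s$.

Expand $g\in G'_s$ in the variables $z_i-z_i(x)$. Let $\nu(g)\in\mathbb N^N$ be the exponent of its lowest monomial in a graded monomial order. The spaces $G'_s$ and $\mathcal K\otimes G_s$ have the same set of values. Put
$$\varepsilon_i=\sup\{\gamma_i/s\mid s>0,\ \gamma\in\nu(G'_s)\}>0 .$$

The Hasse derivatives of $\mathcal K$ act on the first factor of $\mathcal K\otimes G_s$. On lowest homogeneous parts they act, up to sign, as the Hasse derivatives in the variables. Hence $\gamma\in\nu(G'_s)$ implies $\gamma_i\mathbf e_i\in\nu(G'_s)$, where $\mathbf e_i$ is the $i$-th unit vector.

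We claim that, for $\beta\in\mathbb N^N$,
$$s>\sum_i(\beta_i+1)/\varepsilon_i\quad\Longrightarrow\quad\beta\in\nu(G'_{s-c}).\tag{4}$$
Choose $g_i\in G'_{t_i}$ with $\nu(g_i)=\mu_i\mathbf e_i$ and $\sum(\beta_i+1)t_i/\mu_i<s$. By (a), the values of $\nu$ generate $\mathbb Z^N$. So finitely many elements represent all classes of $\mathbb Z^N/\bigoplus\mu_i\mathbb Z$. Multiplying one of them by powers of the $g_i$, we find for large $q$ an element $g\in G'_{qs}$ with $\nu(g)=q\beta+(q-1,\dots,q-1)$. Then $\nu(\Phi^eg)=\beta$, which proves (4).

It follows from (4) that the $\varepsilon_i$ are finite, and that $\rho=\min\varepsilon_i\le N/c$ tends to $0$. We multiply all indices $s$ by $\rho$. From now on we have
$$\min\varepsilon_i=1,\qquad\partial G_s\subset G_{s+\rho},\qquad\Phi^e(G_{qs})\subset G_s,$$
and (4) holds with $G'_s$ in its conclusion.

After renumbering, $\varepsilon_1,\dots,\varepsilon_r$ tend to infinity and the other $d=N-r\ge1$ numbers are bounded. Put $C=N(N+2)+1$. By (4), every fixed $\beta\in\mathbb N^r\times\{0\}$ belongs to $\nu(G'_C)$.

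Again by (4), $G_{N+2}$ contains a separating transcendence basis $f_1,\dots,f_N$. Take finitely many $h_j\in\bigcup G_s$ which span $\mathcal K$ over $k(f)$. Since $\Phi^e$ is surjective on $\mathcal K$, the elements $\Phi^e(h_jf^a)$ with $0\le a_i<q$ also span $\mathcal K$ over $k(f)$. They lie in $G_C$ for large $q$. So $G_C$ generates $\mathcal K$. We shrink $U$ so that $G_C$ embeds it into an affine space, and we measure degrees in this embedding.

*Step 2: a subvariety of bounded degree.* Let $g_j\in G'_{s_j}$ with $s_j>0$, for $1\le j\le N$. The number of their isolated common zeros on $U_{k'}$, counted with multiplicities, is at most
$$N!\,\varepsilon_1\cdots\varepsilon_N\,s_1\cdots s_N.\tag{5}$$
Indeed, if this number is positive, it is at most the degree $m$ of the map $(g_1,\dots,g_N)$. Multiplying the monomials in the $g_j$ by $m$ elements independent over $k'(g)$, we get
$$\frac{m\,s^N}{N!\prod s_j}+o(s^N)\le\dim G_s\le\prod_i(\varepsilon_is+1).$$

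For $i\le r$, choose $g_i\in G'_{t_i}$ with $\nu(g_i)=\mu_i\mathbf e_i$ and $\mu_i\ge\varepsilon_it_i/2>0$. Put $\mu=\prod\mu_i$. Their lowest monomials show that they define a complete intersection of dimension $d$ near $x$. Let $\sum m_FF$ be the part of its cycle passing through $x$. Applying (5) with $d$ further general elements of $G'_C$, we find a constant $C_1$ such that
$$\sum m_F\deg F\le C_1\mu,\qquad\text{while}\qquad\sum m_F\operatorname{mult}_xF\ge\mu .$$

Fix an integer $b_0>2C_1$. Call $F$ *good* if $\deg F<b_0\operatorname{mult}_xF$. The good components contribute at least $\mu/2$ to the second sum. By Bézout's theorem, an element of $G'_C$ of order at least $b_0$ at $x$ vanishes on every good component.

Take $h_i\in\mathcal K\otimes G_C$ with $\nu(h_i)=b_0\mathbf e_i$, for $i\le r$. They define near $x$ a complete intersection of dimension $d$ and multiplicity at most $b_0^r$. The good $F$ are among its components. We can therefore fix a good $F$ with $m_F\ge\mu/(2b_0^r)$.

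By (5) there is now a constant $C_2$ with the following property. On a dense open subset of $F$, the number of isolated common zeros of $d$ elements of $G'_{s_1},\dots,G'_{s_d}$, counted with multiplicities, is at most
$$C_2\,s_1\cdots s_d.\tag{6}$$

*Step 3: $F$ is a geometric generic fiber.* The variety $F$ is defined over the algebraic closure of $\mathcal K$. Let $Z\subset U\times U$ be the closure of the image of $\{x\}\times F$. It contains the diagonal $\Delta$. The components of its fiber $Z_x$ are the conjugates of $F$ over $\mathcal K$. They all pass through $x$, and every element of $G'_C$ of order at least $b_0$ at $x$ vanishes on them. By conjugation, the same statements hold for $Z_y$ at any point $y\in U(k')$ which is generic over $k$.

The ring $\mathcal O_{Z,\Delta}$ has multiplicity at most $b_0^r<p$. It is the local ring of a rational point on the generic fiber of either projection $Z\to U$. An integral scheme which is not geometrically reduced has multiplicity at least $p$ at each rational point. Hence both projections are generically smooth.

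Take $h'_i\in\mathcal K\otimes G_C$ with $\nu(h_i')=2b_0\mathbf e_i$, for $i\le r$. Their Hasse derivatives of order at most $b_0$ in the first factor vanish on $Z$. Since the second projection is generically smooth, each $h'_i$ has order greater than $b_0$ along $Z$.

Let $y\in U(k')$ be a generic point of $F$. The $h'_i$ have order greater than $b_0$ at $y$, so they vanish on $Z_y$. But their common zero set coincides with $F$ near $y$. Hence $Z_y=F$. It follows that $Z_x$ is irreducible and $Z_x=Z_y=F$.

Let $\mathcal K_1\subset\mathcal K$ be the field of definition of $F$ over $k$. The embeddings $\mathcal K\to k'$ given by $x$ and $y$ agree on $\mathcal K_1$, because $Z_x=Z_y$. Since $y$ is generic on $F$, the field $\mathcal K$ is the function field of $F$ over $\mathcal K_1$. Thus $\mathcal K/\mathcal K_1$ is a regular extension with geometric generic fiber $F$.

Put $V_s=\mathcal K_1G_s\subset\mathcal K$ and $\bar V_s=V_s\otimes_{\mathcal K_1}k'=G'_s|_F$. For each fixed $s\ge C$, the birational image of $F$ under $V_s$ has bounded degree by (6). Hence $\dim_{\mathcal K_1}V_s$ is bounded.

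*Step 4: restriction of $\partial$ and $\Phi$ to $F$.* From now on $z_1,\dots,z_r$ denotes a separating transcendence basis of $\mathcal K_1$. Write $\Omega=dz_1\wedge\dots\wedge dz_r\wedge\Omega_F$, and let $\Phi_F$ be the operator attached to $\Omega_F$ on $F$. We shall prove two assertions, both trivial if $r=0$:

* $\partial\mathcal K_1\subset\mathcal K_1$.
* For each fixed integer $b>0$ there is a non-zero $u\in V_{rC}$ such that, for all $s$ and all $q\equiv1\pmod b$,
$$\Phi_F^e\big(u^{(q-1)/b}\,\bar V_{qs}\big)\subset\bar V_{s+rC/b}.\tag{7}$$

Put $\xi_i=z_i-z_i(x)$. An element of $\mathcal K_1\otimes G_C$ has an initial form along $F$ in $\mathcal K[\xi_1,\dots,\xi_r]$. Writing $G_C$ in terms of a $\mathcal K_1$-basis of $V_C$, we see that the coefficients of this form lie in $V_C$.

Choose a graded order on the monomials in $\xi$, and fix an integer $j$. By Step 1, $G'_C$ contains at least $j^r/r!$ elements which are linearly independent modulo $\mathfrak m_x^j$, and hence modulo $(\xi)^j$. So at least $j^r/(r!\dim V_C)$ monomials of degree less than $j$ occur as lowest monomials of elements of $\mathcal K_1\otimes G_C$. For each $i$, one of them has $\xi_i$-exponent at least $j/(r!\dim V_C)-1$.

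Take $j$ large and apply Hasse derivatives of $\mathcal K_1$, noting that $j<p$. We find a non-zero $u_i\in V_C$ such that each $u_i\xi_i^a$, for $0\le a\le b$, is the lowest term of an element of $\mathcal K_1\otimes G_C$.

For the first assertion, choose the order so that $\xi_i^a$ is the largest monomial of degree $a$. Then $u_i\xi_i^a$ is the whole initial form. Applying $\partial^a$ to the second factor and restricting to $F$, we obtain
$$u_i(\partial z_i)^a\in V_{C+a\rho}\subset V_{C+1}\qquad(0\le a\le b).$$
For $b\ge\dim V_{C+1}$, this shows that $\partial z_i$ is algebraic over $\mathcal K_1$. So it lies in $\mathcal K_1$.

For the second assertion, use one order for all $i$ and put $u=\prod u_i$. There is $h\in G'_{rC}$ with lowest term $u(\xi_1\cdots\xi_r)^b$. For $g\in G'_{qs}$, the coefficient of $(\xi_1\cdots\xi_r)^{q-1}$ in $h^{(q-1)/b}g$ is $u^{(q-1)/b}g|_F$. Therefore
$$\Phi^e(h^{(q-1)/b}g)|_F=\Phi_F^e(u^{(q-1)/b}g|_F),$$
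which gives (7).

*Step 5: a smooth model on which $\partial$ is regular.* We have $\partial V_s\subset V_{s+\rho}$ and $\rho\to0$, while $\dim V_{NC+1}$ is bounded. Hence $V=V_{s_1}$ is stable under $\partial$ for some $s_1\in[NC,NC+1]$.

Let $v_0=1,v_1,\dots,v_l$ be a basis of $V$. Let $\mathcal K_2=\mathcal K_1(X_{ij})$, with indeterminates $X_{ij}$ for $1\le i\le l$ and $0\le j\le l$. Put $v_i'=\sum_jX_{ij}v_j$. Extend $\partial$ to $\mathcal K(X_{ij})$ by taking for the $\partial X_{ij}$ the $\mathcal K_1$-linear forms in the indeterminates which make all $\partial v'_i$ vanish.

The ideal of relations among the $v_i'$ over $\mathcal K_2$ is stable under differentiation of the coefficients. In each degree, its reduced echelon basis therefore has coefficients in $\mathcal K_0=\ker(\partial|_{\mathcal K_2})$. Thus the image of $(1:v'_1:\dots:v'_l)$ descends to a geometrically integral subvariety of $\mathbb P^l_{\mathcal K_0}$, with $l$ and the degree bounded.

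Over the ultraproduct of the fields $\mathcal K_0$, take a log resolution of this variety and of its hyperplane at infinity, and specialize. We obtain a smooth projective model $\bar F$ defined over $\mathcal K_0$. The derivation $\partial$ is regular on $\bar F\otimes\mathcal K_2$, because it acts only on the second factor.

Choose the following data over the ultraproduct as well, so that $n_0,n_1,n_2$ are constants:

* $\Lambda$ is the pull-back of the hyperplane at infinity. Its support $D\ne0$ has simple normal crossings, and $\Lambda\le n_0D$.
* $B$ and $H$ are very ample divisors such that $P_j-dB$ is ample for all $j\ge0$, where $P_j=H+\lceil j\Lambda/n_0\rceil$. As $\Lambda$ is free, these are finitely many conditions.
* $H$ is chosen in its linear equivalence class so that $H^0(H)$ consists of polynomials of degree at most $n_1$ in the $v_i'$.
* $n_2=H^{d-1}\cdot\Lambda+1$.

Embed $\mathcal K_2$ in $k'$ over $\mathcal K_1$. Let $0\ne g\in\bar V_s$. Apply (6) to $d-1$ general elements of $H^0(H)\subset\bar V_{n_1s_1}$ and to $g$ minus a general constant. We find a constant $C_3$ such that the polar divisor of $g$ on $\bar F_{k'}$ has $H$-degree at most $C_3s$. The same then holds for its zero divisor. Hence, for every prime divisor $\Gamma$ on $\bar F_{k'}$,
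$$|\operatorname{ord}_\Gamma g|\le C_3s.\tag{8}$$

*Step 6: $\Omega_F$ has a pole of bounded order.* We work on $\bar F_{k'}$. Fix an integer $b>n_0n_2$ so large that $\tau=(n_2(NC+1)+1)/b$ is less than $1/(n_0C_3)$. Take $u$ as in (7). Call a divisor $P$ *$s$-generated* if the subsheaf $\mathcal O(P)$ of $k'(F)$ is generated by a subspace of $\bar V_s$.

*Claim. If $P-dB$ is ample and $P\le P'$ for an $s$-generated divisor $P'$, then $P+D+\operatorname{div}\Omega_F$ is $(s+\tau)$-generated.*

The section ring of $P'$ is finite over the symmetric algebra of a generating subspace. Clearing denominators, we find $\sigma\ne0$ and $s'$ such that $\sigma H^0(mP)\subset\bar V_{ms+s'}$ for all $m\ge0$. After multiplying $\sigma$ by a polynomial in the $v'_i$, we may assume that $\sigma\Omega_F$ has no pole outside $D$.

For $0\le i\le l$, put $\varphi=uv_i^{n_2-1}$. For large $q\equiv1\pmod b$, consider the map
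$$\Psi(g)=\Phi_F^e\big(\varphi^{(q-1)/b}\sigma g\big).$$
By (7), $\Psi(H^0(qP))\subset\bar V_{s+\tau}$.

At a closed point take local coordinates $y_1,\dots,y_d$ with $D=\operatorname{div}(y_1\cdots y_h)$, and put
$$\psi=(y_1\cdots y_h)^q\,\varphi^{(q-1)/b}\,\sigma\,\Omega_F/dy .$$
Since $u\in V$, we have $\operatorname{div}\varphi\ge-n_2\Lambda$. As $b>n_0n_2$, the function $\psi$ is regular for large $q$. Thus $\Psi$ maps $\mathcal O(qP)$ into $\mathcal O(P+D+\operatorname{div}\Omega_F)$.

Now choose $i$ so that $v_i$ generates $\mathcal O(\Lambda)$ at the point. There $\operatorname{div}\varphi+n_2\Lambda$ coincides with the effective divisor $\operatorname{div}u+\Lambda$, whose multiplicity is less than $n_2$. In the lowest monomial of $\psi$, the exponent of $y_j$ is therefore at most
$$q-(q-1)/b+O(1)\quad(j\le h),\qquad n_2(q-1)/b+O(1)\quad(j>h).$$
The terms $O(1)$ depend neither on $q$ nor on the point. So all exponents are less than $q$ for large $q$, and the map of sheaves $\Psi$ is surjective at the point.

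Finally, for large $q$, the direct image of $\mathcal O(qP)$ under the $e$-th Frobenius morphism is $0$-regular with respect to $B$, by Serre vanishing. Hence it is generated by $H^0(qP)$. This proves the claim.

The divisor $P_0=H$ is $n_1s_1$-generated. By the claim and (8), the coefficients of $\operatorname{div}\Omega_F$ are bounded by a constant.

Suppose that $\operatorname{div}\Omega_F\ge0$. Then $P_{j+1}\le P_j+D+\operatorname{div}\Omega_F$. By induction, the right hand side is $(n_1s_1+(j+1)\tau)$-generated for every $j$. By (8), its coefficient along a component of $D$ is at most $C_3\tau j+O(1)$. But this coefficient is $j/n_0+O(1)$, which contradicts the choice of $\tau$. Hence $\Omega_F$ has a pole.

*Step 7: conclusion.* Let $\Gamma$ be a prime divisor on $\bar F\otimes\mathcal K_2$ along which $\Omega_F$ has a pole, of order $m$. By Step 6, $0<m<p$. Let $\pi$ be a local equation of $\Gamma$.

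The form $\tilde\Omega=\Omega\wedge\bigwedge dX_{ij}$ is $\pi^{-m}$ times a generator of the regular top forms at $\Gamma$. By (b) and the definition of $\partial X_{ij}$, we have $L_\partial\tilde\Omega\in\mathcal K_1\tilde\Omega$. Since $\partial$ is regular at $\Gamma$, it follows that $m\,\partial\pi/\pi$ is regular. Therefore $\operatorname{ord}_\Gamma(\partial g)\ge\operatorname{ord}_\Gamma g$ for all $g$.

Let $\eta$ be the restriction of $\operatorname{ord}_\Gamma$ to $\mathcal K$. We have $\operatorname{ord}_\Gamma\tilde\Omega=1-m\le0$ and $\operatorname{ord}_\Gamma X_{ij}=0$. By (1), $\eta$ is non-trivial and $\eta(\Omega)\le0$.

Since $C_3\rho\le1/2$, the inequality (8) shows that the elements of $G_\rho$ are constant on $F$. So they lie in $\mathcal K_1$, on which $\eta$ is trivial. In the original indexing, $G_\rho$ is $G_1$, and (8) gives $|\eta(g)|\le s/2$ for $0\ne g\in G_s$. Thus almost all members of our sequence satisfy the conclusion, a contradiction. $\square$

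*Proof of Theorem 3.* Let $c$ be the number given by Proposition 9 for $N=n+3$, and put $M=6c+1$. Fix a top form $\Omega_X$, and put $K_X=\operatorname{div}\Omega_X$. After shrinking $S$, we may assume that $S$ is affine, that $rK_X$ is Cartier for some $r>0$, and that $\operatorname{div}\alpha=pD$ on $X$. Let $H$ be an ample Cartier divisor on $X$. We use the notation $L$, $Y$, $\Omega_Y$, $\partial$ of Lemma 4.

Suppose that the estimate fails for $v$. Let $w$ be its extension to $L$, and put $\delta=\delta(w)>0$ and $a=-A_Y(w)$. By Lemma 4, $a>6c\delta$. We scale $w$ so that $a$, $\delta$, $w(K_X)$ and all values of $w$ are integers.

For integers $m\ge0$ and $l$, put
$$R_{m,l}=\bigoplus_{i=0}^{p-1}H^0(X,mH+lK_X+iD)\,z^i\subset L .$$
For $0\ne g\in R_{m,l}$, let $o(g)=w(g)+w(mH+lK_X)$. This is the order along $w$ of an effective divisor on the normalization $Y^\nu$ which is numerically equivalent to the pull-back of $mH$ on the generic fiber. Hence there is a smallest number $T$ such that $o(g)\le Tm$ for all $m$, $l$ and $g$.

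Fix a normal projective compactification of $Y^\nu$. Let $b(g)\ge0$ be the largest pole order of $g$ along its boundary divisors. Let $u,y,t$ be indeterminates. We call
$$g\,u^my^lt^{-j}\qquad(0\ne g\in R_{m,l},\ j\in\mathbb Z,\ j\le o(g))$$
a *monomial* of *weight*
$$(T+\gamma)m-j+\gamma\big(|l|+b(g)\big).$$
Here $\gamma>0$ is a small number, subject to finitely many conditions below. Let $G_s\subset L(u,y,t)$ be the span of the monomials of weight at most $2\delta s$. We apply Proposition 9 to the derivation $t^\delta\partial$ and the form
$$\Omega=t^ay^{-1}\,\Omega_Y\wedge d\log u\wedge d\log y\wedge d\log t .$$

The weight is subadditive, and it is at least $\gamma(m+|l|+b(g))$. So the $G_s$ are finite dimensional, and (a) holds because $H$ is ample.

The derivation $\partial$ preserves $R_{m,l}$ and satisfies $L_\partial\Omega_Y=0$. It lowers $o$ by at most $\delta$, by Lemma 4, and it raises $b$ by a bounded amount. Hence $t^\delta\partial$ raises weights by at most $2\delta$ when $\gamma$ is small. This gives (b).

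The operator $\Phi^e$ sends a monomial either to $0$ or to $g'u^{m'}y^{l'}t^{-j'}$, where
$$g'\Omega_Y=\operatorname{Tr}^e(g\Omega_Y),\qquad(m',\,l'-1,\,j'-a)=\tfrac1q\,(m,\,l-1,\,j-a).$$
The Cartier operator is the trace of Frobenius, so it preserves $\omega_Y$. Hence $g'\in R_{m',l'}$, as can be checked over the smooth locus of $X$. Moreover,
$$o(g)-a=w(g\Omega_Y)+w(mH+(l-1)K_X).$$
So (2) gives $o(g')-a\ge(o(g)-a)/q\ge j'-a$, and the image is again a monomial. By (2) we also have $b(g')\le b(g)/q+O(1)$. For small $\gamma$, a monomial of weight $s$ is thus sent to $0$ or to one of weight at most $s/q-a/3$. Since $a>6c\delta$, we obtain (c).

We impose three more conditions on $\gamma$.

* The generators of $\mathcal O(S)$ have weight at most $1$.
* Fix an integer $l_0>r(T+1)$, and choose $m_0$ divisible by $r$ such that $m_0H$ and $m_0(H+l_0K_X)$ are generated on the generic fiber by finitely many global sections. The corresponding monomials with $j=0$ have weight at most $m_0(T+1)$.
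* Fix a monomial with $m>0$ and $j\ge(T-1/2)m$. Its weight is at most $m$.

Let $\eta$ be the valuation given by Proposition 9. It is trivial on $k(S)(t)$, so it has a center on the generic fiber of $X$. Its absolute value on a monomial is at most half of the weight. Put
$$\lambda=\eta(u)-\eta(H),\qquad\mu=\eta(y)-\eta(K_X).$$
Taking in the second condition sections which do not vanish at the center, we see that $|\lambda|$ and $|\lambda+l_0\mu|$ are at most $(T+1)/2$. Hence $|\mu|<1/r$.

*Case 1.* Suppose that $w'=\eta|_L$ is non-trivial. Since $\eta(t)=0$, we have $w'(\partial g)\ge w'(g)$ for all $g\in L$. By Lemma 4, $\delta(w')=0$ and $A_Y(w')=A_X(w'|_K)$. This number is at least $1/r$, because the generic fiber is log terminal and $w'$ is integer-valued. By (1),
$$0\ge\eta(\Omega)\ge w'(\Omega_Y)-\eta(y)=A_Y(w')-\mu>0,$$
a contradiction.

*Case 2.* Suppose that $\eta$ is trivial on $L$. Then $\mu=\eta(y)$ is an integer, so it vanishes. The monomial in the third condition gives $|\eta(u)|\le1/2$, so $\eta(u)=0$. The strict form of (1) now gives $\eta(\Omega)>0$, again a contradiction. $\square$

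## 4. Proof of Theorem 1

Choose $p(n)\ge M(n)$ so that Lemma 7 holds for $n$ and $M=M(n)$. Let $X_0$ be the generic fiber of $f$. Let $\alpha\in k(X)\setminus k(X)^p$ be a function whose divisor on $X_0$ is $p$ times a Cartier divisor, and let $Y_0\to X_0$ be the associated cover.

Locally $Y_0$ is given by $z^p=u$, where $u$ is a unit with $d\log u=d\log\alpha$. By Theorem 3, condition (b) of Lemma 7 holds at every non-generic point of $X_0$. Hence $Y_0$ is normal and canonical. It is also lci, and its canonical divisor is the pull-back of $K_{X_0}$. So $Y_0$ satisfies the same hypotheses as $X_0$, and the construction can be repeated.

(1) Put $\kappa=k(S)$. This field is algebraically closed in $k(X)$, so we may take for $\alpha$ any element of $\kappa\setminus\kappa^p$. Then $Y_0=X_0\otimes_\kappa\kappa(\alpha^{1/p})$, and its field of global functions is $\kappa(\alpha^{1/p})$.

By induction, $X_0\otimes\kappa'$ is normal and canonical for every finite purely inseparable extension $\kappa'$ of $\kappa$. A further separable extension preserves these properties. The algebraic closure $\bar\kappa$ is the union of the fields obtained in this way, and every birational model of $X_0\otimes\bar\kappa$ is defined over one of them. Hence $X_0\otimes\bar\kappa$ is normal and canonical.

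(2) The part of the cover of degree prime to $p$ is étale. So we may assume that the order $r$ of $K_X$ is a power of $p$. If $r>1$, write $rK_X=\operatorname{div}\alpha$. Then $\alpha$ is not a $p$-th power, and the above construction applies with $D=(r/p)K_X$. The canonical class of $Y_0$ has order $r/p$, and the index 1 cover of $X$ is that of $Y_0$. The assertion follows by induction on $r$. $\square$

**Remark 10.** (1) Some hypothesis on the canonical divisor is needed in Theorem 1. For every odd $p$, the curve $y^2=x^p-t$ over $k(t)$ is regular but not geometrically normal.

(2) The lci hypothesis enters only through Lemma 7. Without it, Theorem 3 still gives $\operatorname{ord}_E(d\log\alpha)\le1$ for every prime divisor $E$ on $X_0$ when $p>2M$. By Lemma 4, the cover of degree $p$ is then normal. We do not know whether the lci hypothesis can be removed from Theorems 1 and 2.

(3) The proofs give no explicit values for $p(n)$, $p'(n)$ or $M(n)$.
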